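\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Lf}{{\rm Lf}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\e}{{\rm e}}

\begin{document}

\title[Pruning and growth of CRT-sub-trees]{A short proof of the pruning and growth theorems for CRT-sub-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

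\begin{abstract}
Abraham, Delmas and He (2012) described, forward and backward in time, the process obtained by pruning a L\'evy tree and observing only the sub-tree spanned by a Poisson sample of its leaves. We give a short proof of their description, which treats the sub-critical, critical and super-critical cases together. It uses neither the special Markov property nor the decomposition theorem of Duquesne and Winkel (2007). The branching property shows that the sub-tree, together with its marks, is a Galton-Watson tree, and its rates are read from first moments on its first edge. We also recover the convergence of the sub-trees and the distribution of the process at its ascension time.
\end{abstract}

\maketitle

\section{Introduction}

Aldous and Pitman \cite{ap} built a tree-valued Markov process by cutting the edges of a Galton-Watson tree at random times and keeping the component of the root. Read backward, this process grows, and it becomes infinite at the so-called ascension time. A variant which cuts the nodes was studied in \cite{adh-gw}. For the L\'evy trees of \cite{lglj,dlg02,dlg05}, the corresponding process $(\ct_\theta)$ is due to Abraham and Delmas \cite{ad}, after \cite{adv}. There, marks fall uniformly on the skeleton, and on each node at a rate equal to its mass.

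Abraham, Delmas and He \cite{adh} considered the trace $\tau_\theta(\lambda)$ of $\ct_\theta$ on the sub-tree spanned by leaves sampled at rate $\lambda$. Their main result describes the process $\theta\mapsto\tau_\theta(\lambda)$ by its marginals, its forward (pruning) dynamics and its backward (growth) dynamics. These are Corollary 4.5, Theorem 6.1 and Theorem 6.3 of \cite{adh}, in the numbering of the arXiv version of December 2012. The proof there rests on three substantial results: the distribution of the sampled sub-tree in the (sub)critical case \cite[Theorem 3.2.1]{dlg02}, the special Markov property \cite{adv}, and the decomposition of the L\'evy tree along the sub-tree \cite[Theorem 5.6]{dw07}. The super-critical case further requires a Girsanov theorem for sub-trees and a limit theorem identifying the trees of \cite{ad} with those of \cite{dw07}.

Here we prove the three statements, at full strength, without any of these five ingredients. We use only the basic properties of L\'evy trees listed in Section \ref{sec:levy}, which are also the starting point of \cite{adh}, and two classical formulas for continuous state branching processes (CSBP).

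Let us describe the argument. Let $\psi$ be the branching mechanism, $\beta$ its quadratic coefficient and $\eta=\psi^{-1}(\lambda)$. Instead of comparing the trees at two pruning times, we climb the sub-tree from its root and record the marks on the way. Theorem \ref{theo:key} states that a point with $k\geq 1$ children, first marked at a time in $dz$, is met at rate:
\[
\frac{\eta^{k-1}}{k!}\,|\psi^{(k+1)}(\eta+z)|\,dz
\]
per unit length. Leaves are met at rate $\lambda/\eta$, and binary points which are never marked at rate $\beta\eta$. The branching property shows that such rates exist. Each rate is then the mean number of points of the given kind on the first edge, divided by the mean length of this edge. The marginals (Theorem \ref{theo:marg}), the pruning process (Theorem \ref{theo:pruning}) and the growth process (Theorem \ref{theo:growth}) each follow in a few lines, by sorting the points according to their kind.

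The last two sections are not needed for these theorems. They recover the other results announced in the abstract of \cite{adh}: the convergence of the sub-trees (Theorem \ref{theo:cv}) and the distribution at the ascension time (Proposition \ref{prop:asc}). We do not revisit the leaf martingales or the tree with an infinite spine.

The joint rates for the mass of a node and its number of children go back to Duquesne and Winkel \cite{dw07}. For the CSBP, without the tree, Fekete, Fontbona and Kyprianou \cite{ffk} obtain them by attaching a Poisson variable to each jump in a stochastic differential equation; see also \cite{fh}. Lemma \ref{lem:node} is a counterpart of this idea on the tree. Deducing a Galton-Watson structure from a branching property is classical, see Weill \cite{w} and Duquesne and Winkel \cite{dw19}. He and Winkel \cite{hw} describe the pruning of the sub-trees obtained by leaf-length erasure. The contribution of this paper is to run the classical argument with the marks included, and to identify all the rates on the first edge.

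\section{L\'evy trees and their pruning}

\subsection{Real trees}

All trees are rooted, complete and locally compact real trees, so that closed balls are compact. Let $T$ be such a tree, with root $\emptyset$ and distance $d$. We write $\lb x,y\rb$ for the segment from $x$ to $y$, $\ell^T$ for the length measure, $h(x)=d(\emptyset,x)$, $H(T)=\sup_T h$ and $T^{(a)}=\{h\leq a\}$.

The \emph{sub-trees above level $a$} are the closures of the connected components of $T\setminus T^{(a)}$, each rooted at its lowest point. The number of children of $x$ is the number of sub-trees above level $h(x)$ rooted at $x$. It is $0$ on the set $\Lf(T)$ of leaves and at least $2$ on the set $\Br(T)$ of branching points. It is infinite on the set $\Br_\infty(T)$, whose elements we call \emph{nodes}.

The tree $T$ is \emph{discrete} if each $T^{(a)}$ is a finite union of segments. In that case the point measure of the roots of the sub-trees above level $a$, counted with multiplicity, is weakly right-continuous in $a$. For any $T$ and $\delta>0$, the root and the points having a descendant at distance $\delta$ form a tree $R_\delta(T)$, which is discrete by compactness of the balls.

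\subsection{Excursion measure of a L\'evy tree}\label{sec:levy}

Let $\alpha\in\R$, $\beta\geq0$ and let $\pi$ be a measure on $(0,+\infty)$ which integrates $1\wedge r^2$. Throughout the paper, the branching mechanism:
\begin{equation}\label{eq:psi}
\psi(u)=\alpha u+\beta u^2+\int\left(\e^{-ur}-1+ur\ind_{\{r<1\}}\right)\pi(dr)
\end{equation}
is eventually positive and satisfies:
\[
\text{(H1)}\quad \int_{0+}\frac{du}{|\psi(u)|}=+\infty,
\qquad\qquad
\text{(H2)}\quad \int^{+\infty}\frac{du}{\psi(u)}<+\infty.
\]
This includes all the mechanisms of \cite{adh}. We write $\psi^{-1}(\lambda)$ for the largest root of $\psi=\lambda$, and $\psi_\theta=\psi(\theta+\cdot)-\psi(\theta)$. Let $\Theta^\psi\supset[0,+\infty)$ be the set of real $\theta$ for which $\psi_\theta$ is well defined and satisfies (H1). Each such $\psi_\theta$ is of the form \eqref{eq:psi} and satisfies (H2).

The excursion measure $\N=\N^\psi$ of the L\'evy tree $\ct$ has the following properties. See \cite[Section 4]{dlg05} for the (sub)critical case and \cite[Section 2]{adho} for the general case.

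\begin{enumerate}
\item[(i)] \textbf{Height.} The root has one child. For $a>0$, $v(a)=\N[H(\ct)>a]$ is finite, and $v(0+)=+\infty$.

\item[(ii)] \textbf{Local time and mass.} There is a weakly c\`adl\`ag family $(\ell^a,a\geq0)$ of finite measures on $\ct$, with $\ell^0=0$. For each $a$, a.e., $\ell^a$ is carried by $\{h=a\}$ and determined by $\ct^{(a)}$. The process $\cz_a=\ell^a(\ct)$ is a CSBP with mechanism $\psi$ under its canonical measure. The mass measure $\bm=\int_0^\infty\ell^a\,da$ is non-zero and carried by the leaves.

\item[(iii)] \textbf{Branching property.} For $a>0$, given $\ct^{(a)}$, the sub-trees above level $a$ and their roots form a Poisson point measure with intensity $\ell^a(dx)\,\N[d\ct']$.

\item[(iv)] \textbf{Mass of the nodes.} A branching point has two or infinitely many children. The map $h$ is a bijection from $\Br_\infty(\ct)$ onto the set of jump times of $\cz$. The mass $\Delta_x=\cz_{h(x)}-\cz_{h(x)-}$ of a node $x$ equals $\lim_{\delta\downarrow0}n(x,\delta)/v(\delta)$, where $n(x,\delta)$ counts the sub-trees rooted at $x$ with height larger than $\delta$.
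\end{enumerate}

We set $\sigma=\bm(\ct)$ and $\sigma^{(a)}=\bm(\ct^{(a)})=\int_0^a\cz_b\,db$. On $\{\sigma=+\infty\}$, both $\e^{-\lambda\sigma}$ and $\sigma\e^{-\lambda\sigma}$ are taken to be $0$, even for $\lambda=0$.

We need two classical consequences of the Lamperti representation of a CSBP, see \cite[Chapter 12]{k}. First, if $\lambda\geq0$ and $\eta=\psi^{-1}(\lambda)>0$, then:
\begin{equation}\label{eq:sigma}
\N\left[1-\e^{-\lambda\sigma}\right]=\eta
\quad\text{and, by differentiation,}\quad
\N\left[\sigma\e^{-\lambda\sigma}\right]=\frac1{\psi'(\eta)}.
\end{equation}
Second, $\cz$ makes jumps of size in $dr$ at rate $\cz_a\,\pi(dr)$. That is, for $f\geq0$ measurable and $Y\geq 0$ predictable in the filtration of $\cz$:
\begin{equation}\label{eq:comp}
\N\Big[\sum_{x\in\Br_\infty(\ct)}Y_{h(x)}f(\Delta_x)\Big]
=\N\Big[\int_0^\infty Y_a\cz_a\,da\Big]\int f\,d\pi .
\end{equation}
(Under $\N$, use the Markov property at a level $\varepsilon>0$ and let $\varepsilon\downarrow0$.)

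\subsection{Pruning}

Given $\ct$, the marks are the atoms of a Poisson point measure $M$ on $(0,+\infty)\times\ct$ with intensity:
\[
dz\,\Big(2\beta\,\ell^\ct(dy)+\sum_{x\in\Br_\infty(\ct)}\Delta_x\,\delta_x(dy)\Big).
\]
Those coming from the first term are the \emph{skeleton marks}. They avoid the leaves and the countable set $\Br(\ct)$. Let $\xi_y\in(0,+\infty]$ be the time of the first mark at $y$. The pruned tree at time $\theta\geq0$ is:
\[
\ct_\theta=\{x\in\ct;\ \xi_y>\theta\text{ for all }y\in\lb\emptyset,x\lb\,\}.
\]
Thus a cut point is kept as a leaf, and $\ct_\theta$ is closed.

\section{Sub-tree processes}

\subsection{The sampled sub-tree}

Given $\ct$, let $\cp=\sum_i\delta_{(t_i,x_i)}$ be a Poisson point measure on $(0,+\infty)\times\ct$ with intensity $dt\,\bm(dx)$, independent of $M$. As in \cite{adh}, we set:
\[
\tau_0(\lambda)=\{\emptyset\}\cup\bigcup_{t_i\leq\lambda}\lb\emptyset,x_i\rb\ \text{ for }\lambda>0,
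\qquad
\tau_0(0)=\bigcap_{\lambda>0}\tau_0(\lambda),
\qquad
\tau_\theta(\lambda)=\tau_0(\lambda)\cap\ct_\theta .
\]
From now on, $\lambda\geq0$ is such that $\eta=\psi^{-1}(\lambda)>0$. Each leaf of $\tau_\theta(\lambda)$ receives the mass $1/\psi_\theta(\eta)$. This mass measure is a function of the tree, so we may ignore it until Section \ref{sec:cv}. We write $\tau=\tau_0(\lambda)$, and $\kappa_x$ for the number of children of $x$ in $\tau$, with $\kappa_x=0$ if $x\notin\tau$.

The \emph{sampled leaves} are the $x_i$ with $t_i\leq\lambda$. They are distinct, since $\bm$ has no atom. For $\lambda>0$, a sub-tree of $\ct$ is \emph{occupied} if it contains a sampled leaf. For $\lambda=0$, it is occupied if it contains points $x_i$ with $t_i$ arbitrarily small. In both cases, given $\ct$, the whole tree is unoccupied with probability $\e^{-\lambda\sigma}$. Hence $\N[\ct\text{ occupied}]=\eta$, and we set:
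\[
\P^{\psi,\lambda}=\N[\;\cdot\;|\;\ct\text{ occupied}].
\]

For $a>0$, let $\cf_a$ be generated by $\ct^{(a)}$ and the atoms of $\cp$ and $M$ located in it. Let $\Lambda_a$ be the point measure of the roots of the occupied sub-trees above level $a$. By (iii) and the marking property of Poisson measures, we have:
\begin{enumerate}
\item[(B)] Given $\cf_a$, $\Lambda_a$ is a Poisson point measure with intensity $\eta\,\ell^a$. Given $\cf_a$ and $\Lambda_a$, the occupied sub-trees above level $a$, with their atoms of $\cp$ and $M$, are independent with distribution $\P^{\psi,\lambda}$.
\end{enumerate}

For $\lambda>0$, the tree $\tau^{(a)}$ is spanned by the root, the sampled leaves of $\ct^{(a)}$ and the atoms of $\Lambda_a$. These finite sets are eventually constant as $\lambda\downarrow0$, so the same holds for $\lambda=0$. Therefore $\tau$ is discrete, it is non-trivial exactly when $\ct$ is occupied, and its leaves are then the sampled leaves. Moreover $\Lambda_a=\sum_{h(x)=a}\kappa_x\delta_x$. This formula defines $\Lambda_a$ for all $a$ simultaneously, as a right-continuous process.

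\subsection{The sub-tree with its marks}

The \emph{type} of $x\in\tau$ is the pair $(\kappa_x,\xi_x)$. For $\theta\geq0$, we call $x$ a \emph{$\theta$-vertex} if its type belongs to:
\[
V_\theta=\{(k,z);\ k\neq1\text{ or }z\leq\theta\}.
\]
We define a measure $\rho$ on the types by:
\begin{equation}\label{eq:rho}
\rho(\{k\}\times dz)=\frac{\eta^{k-1}}{k!}\,|\psi^{(k+1)}(\eta+z)|\,dz
\quad\text{for }k\geq1,\ 0<z<+\infty,
\end{equation}
together with two atoms, of mass $\lambda/\eta$ at $(0,+\infty)$ and $\beta\eta$ at $(2,+\infty)$. With the Poisson weights $w_k(m)=\e^{-m}m^k/k!$, differentiating \eqref{eq:psi} shows that the density in \eqref{eq:rho} equals:
\begin{equation}\label{eq:rho2}
2\beta\ind_{\{k=1\}}+\frac1\eta\int\pi(dr)\,w_k(\eta r)\,r\e^{-zr}.
\end{equation}
Since $\lambda=\psi(\eta)$, we also get from \eqref{eq:psi}:
\begin{equation}\label{eq:total}
\rho(k\neq1)=\frac\lambda\eta+\beta\eta+\frac1\eta\int\pi(dr)\left(1-\e^{-\eta r}-\eta r\e^{-\eta r}\right)=\psi'(\eta).
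\end{equation}

Let $\nu$ be a measure on the types with total mass $c\in(0,+\infty)$. The \emph{Galton-Watson tree with rates $\nu$} is built as follows. The finite words $u$ on the positive integers carry independent pairs (lifetime, type) with distribution $\e^{-ct}dt\,\nu(dk,dz)$. The empty word is the first individual, and an individual $u$ of type $(k,z)$ has children $u1,\dots,uk$. Each individual is a segment whose length is its lifetime. Its upper end bears its type, and its children are attached there.

\begin{theo}\label{theo:key}
Let $\theta\geq0$. Under $\P^{\psi,\lambda}$, the tree $\tau$ with its $\theta$-vertices and their types is a Galton-Watson tree whose rates are the restriction of $\rho$ to $V_\theta$.
\end{theo}

The proof uses two lemmas. The first one extends (B) to the level of a node.

\begin{lem}\label{lem:node}
Let $\varepsilon>0$ and $n\geq1$. Let $S$ be the time of the $n$-th jump of $\cz$ larger than $\varepsilon$, and $X$ the node at level $S$. Under $\N$, on $\{S<+\infty\}$ and given $\cf_{S+}$, the variables $\kappa_X$ and $\Lambda_S(\ct\setminus\{X\})$ are independent and Poisson, with means $\eta\Delta_X$ and $\eta\cz_{S-}$.
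\end{lem}

\begin{proof}
Let $S_m$ be the smallest multiple of $2^{-m}$ strictly larger than $S$. Let $Y\geq0$ be $\cf_{S+}$-measurable, integrable and zero on $\{S=+\infty\}$. Let $f=\varphi(d(X,\cdot))$, with $\varphi\geq0$ bounded and continuous. On the event $\{S_m=a\}\in\cf_a$, both $X$ and $Y$ are determined by $\cf_a$. Applying (B) and summing over $a$, we get:
\[
\N\left[Y\exp\left(-\Lambda_{S_m}(f)\right)\right]
=\N\left[Y\exp\left(-\eta\,\ell^{S_m}(1-\e^{-f})\right)\right].
\]
By right-continuity and dominated convergence, the same holds with $S$ in place of $S_m$. So, given $\cf_{S+}$, the image of $\Lambda_S$ by $d(X,\cdot)$ is a Poisson point measure, whose intensity is the image of $\eta\,\ell^S$. In particular $\kappa_X$ and $\Lambda_S(\ct\setminus\{X\})$ are independent and Poisson, with means $\eta\,\ell^S(\{X\})$ and $\eta\,(\cz_S-\ell^S(\{X\}))$.

It remains to see that $\ell^S(\{X\})=\Delta_X$. Repeat the argument with the discrete tree $R_\delta(\ct)$ in place of $\tau$, using (iii) in place of (B). It shows that $n(X,\delta)$ is conditionally Poisson with mean $v(\delta)\,\ell^S(\{X\})$. Dividing by $v(\delta)$ and letting $\delta\downarrow0$, we conclude by Chebyshev's inequality and (iv).
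\end{proof}

The \emph{trunk} of $\tau$ is the closed segment from the root to the lowest point with $\kappa_x\neq1$ (or all of $\tau$ if there is no such point). Let $D$ be its length.

\begin{lem}\label{lem:trunk}
Set $C=1/\psi'(\eta)$. The following holds under $\P^{\psi,\lambda}$.
\begin{enumerate}
\item[(a)] The mean of $D$ is $C$.
\item[(b)] The trunk ends at a leaf with probability $C\lambda/\eta$.
\item[(c)] For $k\geq1$, the mean number of nodes $x$ of $\ct$ on the trunk with $\kappa_x=k$ and $\Delta_x\in dr$ is $C\eta^{-1}w_k(\eta r)\,\pi(dr)$.
\item[(d)] For all $a$ and $\theta$, a.s.\ $\tau^{(a)}$ contains finitely many $\theta$-vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Set $W_a=\exp(-\eta\cz_a-\lambda\sigma^{(a)})$. By (iii) and \eqref{eq:sigma}, $W_a$ is the conditional expectation of $\e^{-\lambda\sigma}$ given $\ct^{(a)}$. Thus:
\begin{equation}\label{eq:C}
\N\Big[\int_0^\infty W_a\cz_a\,da\Big]=\N\left[\sigma\e^{-\lambda\sigma}\right]=C.
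\end{equation}

(a) We have $D>a$ if and only if $\ct^{(a)}$ contains no sampled leaf and $\Lambda_a$ has total mass one. By (B), this event has measure $\eta\,\N[W_a\cz_a]$. Integrate over $a$ and divide by $\eta$.

(b) The trunk ends at a leaf if and only if there is exactly one sampled leaf. This event has measure $\N[\lambda\sigma\e^{-\lambda\sigma}]=\lambda C$.

(c) A node $x$ with $\kappa_x\geq1$ lies on the trunk if and only if $\Lambda_{h(x)}$ charges no other point and $\ct^{(h(x))}$ contains no sampled leaf. Let $f\geq0$ be measurable. We apply Lemma \ref{lem:node}, sum over $n$ and let $\varepsilon\downarrow0$. Then we integrate out $\cp$ given $\ct$. This gives:
\[
\N\Big[\sum_{x\in\Br_\infty(\ct)}f(\Delta_x)\ind_{\{\kappa_x=k,\ x\text{ on the trunk}\}}\Big]
=\N\Big[\sum_{x\in\Br_\infty(\ct)}W_{h(x)-}\,f(\Delta_x)\,w_k(\eta\Delta_x)\Big].
\]
By \eqref{eq:comp} and \eqref{eq:C}, the right-hand side is $C\int\pi(dr)\,f(r)\,w_k(\eta r)$.

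(d) The tree $\tau^{(a)}$ has finite length and finitely many leaves and branching points. By the Borel-Cantelli lemma, it is enough to check that $1\wedge\Delta_x$ is summable over the nodes of $\ct$ lying in $\tau^{(a)}$. A node lies in $\tau$ if and only if $\kappa_x\geq1$. So Lemma \ref{lem:node} and \eqref{eq:comp} give:
\[
\N\Big[\sum_{x\in\Br_\infty(\ct)\cap\tau}\e^{-\sigma^{(h(x))}}(1\wedge\Delta_x)\Big]
=\N\left[1-\e^{-\sigma}\right]\int\pi(dr)\,(1\wedge r)(1-\e^{-\eta r})<+\infty .
\]
Since $\sigma^{(a)}$ is finite, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:key}]
We write $\P$ for $\P^{\psi,\lambda}$ and ``vertex'' for ``$\theta$-vertex''.

\emph{Step 1: the tree is Galton-Watson.} The root is not a vertex. By Lemma \ref{lem:trunk} (a) and (d), there is a lowest vertex, at a level $U\in(0,+\infty)$. Let $J$ be its type and $K$ its number of children. The tree $\tau^{(a)}$ and its types are determined by $(\cf_a,\Lambda_a)$. On $\{U>a\}$ there is exactly one occupied sub-tree above level $a$. Hence (B) gives, for $a>0$ and $b\geq0$:
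\[
\P(U>a+b,\ J\in\cdot\,)=\P(U>a)\,\P(U>b,\ J\in\cdot\,).
\]
So $U$ is exponential, with some parameter $c\in(0,+\infty)$, and independent of $J$. We set $\nu=c\,\P(J\in\cdot\,)$.

Let $U_m$ be the smallest multiple of $2^{-m}$ strictly larger than $U$, and $\Omega_m$ the event that $\tau^{(U_m)}$ contains only one vertex. We apply (B) on each event $\Omega_m\cap\{U_m=a\}$. It shows that, given $\Omega_m$ and $(U,J)$, the $K$ sub-trees of $\tau$ above level $U_m$, with their vertices and in uniform random order, are independent copies of $\tau$. They are the $K$ sub-trees born at the lowest vertex, with their first lifetime shortened by at most $2^{-m}$. By (d), $\P(\Omega_m)\to1$. Letting $m\to\infty$, we see that, given $(U,J)$, the sub-trees born at the lowest vertex are independent copies of $\tau$. By (d) again, iterating this decomposition exhausts $\tau$. Thus $\tau$ is a Galton-Watson tree with rates $\nu$.

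\emph{Step 2: the rates.} Set $\gamma=\P(K=1)$. The trunk contains an $n$-th individual with probability $\gamma^{n-1}$. So its mean length is $\sum_{n\geq1}\gamma^{n-1}/c$, and this equals $C$ by (a). Likewise, the mean number of its vertices with type in a set $B$ is:
\begin{equation}\label{eq:wald}
\sum_{n\geq1}\gamma^{n-1}\,\nu(B)/c=C\,\nu(B).
\end{equation}

We now count these vertices directly. A vertex with finite $\xi_x$ is a skeleton mark or a node of $\ct$. Given $\ct$ and $\cp$, the skeleton marks fall on the trunk at rate $2\beta D\,dz$ and have one child, and the time $\xi_x$ of a node is exponential with parameter $\Delta_x$. By (a), (c) and \eqref{eq:wald}, $\nu$ has density \eqref{eq:rho2} on $V_\theta\cap\{z<+\infty\}$.

By (iv), any other vertex is a sampled leaf, of type $(0,+\infty)$, or a binary branching point of $\ct$, of type $(2,+\infty)$. By (b), $\nu$ has mass $\lambda/\eta$ at $(0,+\infty)$. So $\nu=\rho$ on $V_\theta$, except possibly at $(2,+\infty)$. Finally, the trunk has exactly one vertex with $k\neq1$. Hence $\nu(k\neq1)=1/C$, which is $\rho(k\neq1)$ by \eqref{eq:total}. The two measures therefore agree at $(2,+\infty)$ as well.
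\end{proof}

\section{Marginal distributions}

Let $\cg(\psi,\lambda)$ be the Galton-Watson real tree whose lifetimes are exponential with parameter $\psi'(\eta)$ and whose offspring distribution has generating function:
\[
g_{(\psi,\lambda)}(s)=s+\frac{\psi((1-s)\eta)}{\eta\,\psi'(\eta)}.
\]
Expanding $\psi$ at $\eta$, we see that an individual dies childless at rate $\psi(\eta)/\eta$, never has a single child, and has $k\geq2$ children at rate $\eta^{k-1}|\psi^{(k)}(\eta)|/k!$. By convexity, $\psi_\theta^{-1}(\psi_\theta(\eta))=\eta$ whenever $\psi_\theta(\eta)\geq0$. So replacing $(\psi,\lambda)$ by $(\psi_\theta,\psi_\theta(\eta))$ does not change $\eta$.

\begin{theo}[{\cite[Corollary 4.5]{adh}}]\label{theo:marg}
For $\theta\geq0$, the tree $\tau_\theta(\lambda)$ has under $\P^{\psi,\lambda}$ the distribution of $\cg(\psi_\theta,\psi_\theta(\eta))$.
\end{theo}

\begin{proof}
One obtains $\tau_\theta(\lambda)$ from the tree of Theorem \ref{theo:key} by removing the descendants of the individuals whose type belongs to:
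\[
B_\theta=\{(k,z);\ k=0\text{ or }z\leq\theta\}.
\]
The result is a Galton-Watson tree with no single children, and we compute its rates. For $k\geq2$, the function $|\psi^{(k)}|$ decreases to $2\beta\ind_{\{k=2\}}$ at infinity. So the rate for $k$ children is:
\begin{equation}\label{eq:tail}
\rho\big(\{k\}\times(\theta,+\infty]\big)=\frac{\eta^{k-1}}{k!}\,|\psi^{(k)}(\eta+\theta)|.
\end{equation}
The rate for no child is $\rho(B_\theta)$. Expanding $\psi'$ at $\eta+z$, we get for $s\in[0,1]$:
\begin{equation}\label{eq:taylor}
\eta\sum_{k\geq1}s^k\rho(\{k\}\times dz)=\big[\psi'(\eta+z)-\psi'((1-s)\eta+z)\big]\,dz.
\end{equation}
We integrate over $(0,\theta]$ and add $\lambda=\psi(\eta)$:
\begin{equation}\label{eq:cut}
\eta\int_{B_\theta}s^k\,\rho(dk,dz)=\psi_\theta(\eta)-\psi_\theta((1-s)\eta)+\psi((1-s)\eta).
\end{equation}
Taking $s=1$ gives $\rho(B_\theta)=\psi_\theta(\eta)/\eta$. These are the rates of $\cg(\psi_\theta,\psi_\theta(\eta))$.
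\end{proof}

\section{Pruning and growth of the discrete sub-trees}

\subsection{The pruning process}

Let $\mathfrak T$ be distributed as $\tau_0(\lambda)$ under $\P^{\psi,\lambda}$. Given $\mathfrak T$, we mark it in two independent ways.
\begin{itemize}
\item The edges are marked by a Poisson point measure on $(0,+\infty)\times\mathfrak T$ with intensity $\psi''(\eta+z)\,dz\,\ell^{\mathfrak T}(dy)$.
\item The branching points are marked independently. One with $k$ children is marked at a time with density $-\psi^{(k+1)}(\eta+z)/\psi^{(k)}(\eta)$ on $(0,+\infty)$. For $k=2$ this density has a defect $2\beta/\psi''(\eta)$, the probability of never being marked.
\end{itemize}
Let $\mathfrak T_\theta$ be the set of points with no strict ancestor marked by time $\theta$, with mass $1/\psi_\theta(\eta)$ on each leaf.

\begin{theo}[{\cite[Theorem 6.1]{adh}}]\label{theo:pruning}
Let $\lambda\geq0$ with $\eta=\psi^{-1}(\lambda)>0$. The process $(\tau_\theta(\lambda),\theta\geq0)$ has under $\P^{\psi,\lambda}$ the distribution of $(\mathfrak T_\theta,\theta\geq0)$.
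\end{theo}

\begin{proof}
Fix $\theta$ and follow an edge of $\tau$ from its lower end. By Theorem \ref{theo:key}, the positions and types of the successive $\theta$-vertices are the atoms of a Poisson point measure on $\R_+\times V_\theta$ with intensity $dt\,\rho(dk,dz)$, up to the first atom with $k\neq1$, which ends the edge. Distinct edges use independent point measures.

The atoms with $k=1$ are independent of the others. So, given $\tau$ and the types of its branching points, they form a Poisson point measure with intensity $\ind_{\{z\leq\theta\}}\psi''(\eta+z)\,dz\,\ell^\tau(dy)$. Given $\tau$, the times $\xi_x$ of the branching points are independent, with distribution $\rho(\{\kappa_x\}\times\cdot\,)$ normalized. By \eqref{eq:tail}, such a time exceeds $z$ with probability $\psi^{(\kappa_x)}(\eta+z)/\psi^{(\kappa_x)}(\eta)$. The two processes thus have the same distribution on $[0,\theta]$, and $\theta$ is arbitrary.
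\end{proof}

\subsection{The growth process}

We set $\cs_q=(\tau_{q+\theta}(\lambda),\theta\geq0)$. Let $q\geq0$. Given $\mathfrak T_q$, its edges are marked at time $q+z$ with intensity $\psi_q''(\eta+z)$. Each of its branching points with $k$ children is still unmarked at time $q+z$ with probability $\psi_q^{(k)}(\eta+z)/\psi_q^{(k)}(\eta)$. All these marks are independent. So Theorems \ref{theo:marg} and \ref{theo:pruning} give:
\begin{equation}\label{eq:shift}
\text{$\cs_q$ is distributed as $(\tau_\theta(\psi_q(\eta)),\theta\geq0)$ under $\P^{\psi_q,\psi_q(\eta)}$.}
\end{equation}
As in \cite{adh}, this consistency and Kolmogorov's theorem extend the process to the interval:
\[
\Theta^{\psi,\lambda}=\{q\in\Theta^\psi;\ \psi_q(\eta)\geq0\},
\]
in such a way that \eqref{eq:shift} holds for all $q\in\Theta^{\psi,\lambda}$. We set $\theta_\lambda=\inf\Theta^{\psi,\lambda}$.

\begin{theo}[{\cite[Theorem 6.3]{adh}}]\label{theo:growth}
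Let $q\in\Theta^{\psi,\lambda}$ and $\theta>q$. Under $\P^{\psi,\lambda}$ and given $\tau_\theta(\lambda)$, the tree $\tau_q(\lambda)$ is distributed as $\tau_\theta(\lambda)$ with $K_x$ copies of $\cg(\psi_q,\psi_q(\eta))$ grafted on each leaf $x$. The copies and the numbers $K_x$ are all independent, and $K_x$ has generating function:
\[
s\mapsto 1-\frac{\psi_\theta((1-s)\eta)-\psi_q((1-s)\eta)}{\psi_\theta(\eta)}.
\]
\end{theo}

\begin{proof}
By \eqref{eq:shift} and $(\psi_q)_{\theta-q}=\psi_\theta$, we may assume that $q=0$. This reduction also covers the endpoint $q=\theta_\lambda$, since Theorem \ref{theo:key} allows both $\lambda=0$ and $\psi'(0+)=-\infty$.

In the tree of Theorem \ref{theo:key}, the leaves of $\tau_\theta(\lambda)$ are the first individuals on their lines of descent with type in $B_\theta$. The tree $\tau_\theta(\lambda)$ depends neither on which type in $B_\theta$ they have, nor on their descendants. So, given $\tau_\theta(\lambda)$, their types are independent with distribution $\rho(\,\cdot\cap B_\theta)/\rho(B_\theta)$, and their children start independent copies of $\tau$. The generating function of $K_x$ is given by \eqref{eq:cut}, and the distribution of $\tau$ by Theorem \ref{theo:marg}.
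\end{proof}

\section{Convergence of the sub-tree processes}\label{sec:cv}

The Gromov-Hausdorff-Prohorov distance of \cite{adho} is:
\[
d_{\rm GHP}(T_1,T_2)=\int_0^\infty\e^{-a}\left(1\wedge d^c_{\rm GHP}\big(T_1^{(a)},T_2^{(a)}\big)\right)da.
\]
All we need about $d^c_{\rm GHP}$ is that, for two compact measured trees lying in one space and having the same root, it is at most the sum of the Hausdorff and Prohorov distances. For $r>0$, let $\P_r^\psi$ be the distribution of the tree obtained by gluing at their roots the atoms of a Poisson point measure with intensity $r\N^\psi$.

\begin{theo}[{\cite[Theorem 5.1]{adh}}]\label{theo:cv}
As $\lambda\to+\infty$, $d_{\rm GHP}(\ct,\tau_0(\lambda))$ tends to $0$, $\N^\psi$-a.e.\ and $\P^\psi_r$-a.s.
\end{theo}

\begin{proof}
If $x\in\ct$ is not a leaf, its descendants include a sub-tree above some rational level. This sub-tree has positive mass by (ii) and (iii), so $x\in\tau_0(\lambda)$ for large $\lambda$.

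Fix $a>0$ and condition on $\ct$. The sets $\tau_0(\lambda)^{(a)}$ increase to a dense subset of the compact set $\ct^{(a)}$, so they converge to it for the Hausdorff distance. Their mass measures $\lambda^{-1}\sum_{t_i\leq\lambda,\,h(x_i)\leq a}\delta_{x_i}$ a.s.\ converge weakly to the restriction of $\bm$ to $\ct^{(a)}$. This is the law of large numbers, applied to a countable dense family of continuous functions. Fubini's theorem and dominated convergence give the result.
\end{proof}

\begin{rem}
By Theorems \ref{theo:marg} and \ref{theo:cv}, the tree $\ct$ under $\P_r^\psi$ is the limit of forests made of a Poisson number, with mean $r\eta$, of copies of $\cg(\psi,\lambda)$. The L\'evy forest of \cite{dw07} is the limit of forests with the same distributions. We thus recover the observation of \cite{adh} that the two constructions of super-critical L\'evy trees agree.
\end{rem}

\section{Ascension time and tree at the ascension time}

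In this section $\psi$ is critical and $\lambda>0$. Let $A$ be the infimum of the $\theta\in\Theta^{\psi,\lambda}$ such that $\tau_\theta(\lambda)$ is compact, and let $L_\theta$ be the number of leaves of $\tau_\theta(\lambda)$. For $\theta\in(\theta_\lambda,0)$, we set:
\[
\bar\theta=\psi^{-1}(\psi(\theta))
\quad\text{and}\quad
p(\theta)=1-\frac{\bar\theta-\theta}{\eta},
\quad\text{so that}\quad
p'(\theta)=\frac{\psi'(\bar\theta)-\psi'(\theta)}{\eta\,\psi'(\bar\theta)}.
\]

\begin{prop}[{\cite[Section 8.1]{adh}}]\label{prop:asc}
For $\theta\in(\theta_\lambda,0)$, we have $\P^{\psi,\lambda}(A\leq\theta)=p(\theta)$. A version of the conditional distribution of $\cs_A$ is given, for $F\geq0$ measurable, by:
\[
\E^{\psi,\lambda}\left[F(\cs_A)\,|\,A=\theta\right]
=\frac{\eta\,\psi'(\bar\theta)}{\psi_\theta(\eta)}\,
\E^{\psi,\lambda}\left[F(\cs_\theta)\,L_\theta\ind_{\{L_\theta<+\infty\}}\right].
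\]
\end{prop}

\begin{proof}
We drop the superscripts $\psi,\lambda$. The number $p(\theta)$ is the smallest fixed point of $g=g_{(\psi_\theta,\psi_\theta(\eta))}$, hence the probability that $\tau_\theta(\lambda)$ is compact. As $p$ is continuous, this gives the first claim. Since $g(0)>0$, compactness is a.s.\ equivalent to $L_\theta<+\infty$. Given this event, the tree is a sub-critical Galton-Watson tree with generating function $s\mapsto g(p(\theta)s)/p(\theta)$. Therefore:
\begin{equation}\label{eq:EL}
\E\left[L_\theta\ind_{\{L_\theta<+\infty\}}\right]=\frac{g(0)}{1-g'(p(\theta))}=\frac{\psi_\theta(\eta)}{\eta\,\psi'(\bar\theta)}.
\end{equation}

Fix $q\in(\theta_\lambda,0)$ and $b>0$. We realize the process on $[q,b]$ by Theorem \ref{theo:key} for $(\psi_q,\psi_q(\eta))$, with all mark times translated by $q$. The rates, still denoted by $\rho$, satisfy \eqref{eq:taylor} and $\rho(B_z)=\psi_z(\eta)/\eta$ for $z>q$.

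Call a word $u$ of type $(k,z)$, with $q<z<0$, \emph{decisive} if:
\begin{enumerate}
\item[(1)] it is a leaf of $\tau_z(\lambda)$, and this tree is compact;
\item[(2)] one of the $k$ sub-trees born at $u$ remains unbounded when pruned at time $z$.
\end{enumerate}
The finite mark times are a.s.\ distinct. So in this case $A=z$, and at most one word is decisive.

Given the type of $u$, condition (2) has probability $1-p(z)^k$, and it is independent of $\cs_z$ and of condition (1). The latter two do not change if the type of $u$ is replaced by another type in $B_z$. Hence, for $G(z,\cs_z)\geq0$ depending only on $z$ and on the trees up to time $b$:
\begin{multline*}
\E[G(A,\cs_A);\,u\text{ decisive}]\\
=\int_{\{q<z<0\}}\rho(dk,dz)\,\frac{1-p(z)^k}{\rho(B_z)}\,
\E\left[G(z,\cs_z);\,u\in\Lf(\tau_z(\lambda)),\,L_z<+\infty\right].
\end{multline*}
We sum over $u$, and use \eqref{eq:taylor} with $s=1$ and with $s=p(z)$:
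\[
\E[G(A,\cs_A);\,\text{some word is decisive}]
=\int_q^0\frac{\psi'(\bar z)-\psi'(z)}{\psi_z(\eta)}\,
\E\left[G(z,\cs_z)\,L_z\ind_{\{L_z<+\infty\}}\right]dz.
\]
For $G=1$, the right-hand side is $\int_q^0p'(z)\,dz=\P(A>q)$ by \eqref{eq:EL}. So the event on the left a.s.\ coincides with $\{A>q\}$. Dividing the integrand by the density $p'(z)$ of $A$ gives the second claim, since $q$ and $b$ are arbitrary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ad} R. Abraham and J.-F. Delmas. A continuum-tree-valued Markov process. \emph{Ann. Probab.} 40 (2012), 1167--1211.

\bibitem{adh-gw} R. Abraham, J.-F. Delmas and H. He. Pruning Galton-Watson trees and tree-valued Markov processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48 (2012), 688--705.

\bibitem{adh} R. Abraham, J.-F. Delmas and H. He. Pruning of CRT-sub-trees. arXiv:1212.2765 (2012); \emph{Stochastic Process. Appl.} 125 (2015).

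\bibitem{adho} R. Abraham, J.-F. Delmas and P. Hoscheit. Exit times for an increasing L\'evy tree-valued process. \emph{Probab. Theory Related Fields} 159 (2014); arXiv:1202.5463.

\bibitem{adv} R. Abraham, J.-F. Delmas and G. Voisin. Pruning a L\'evy continuum random tree. \emph{Electron. J. Probab.} 15 (2010); arXiv:0804.1027.

\bibitem{ap} D. Aldous and J. Pitman. Tree-valued Markov chains derived from Galton-Watson processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34 (1998), 637--686.

\bibitem{dlg02} T. Duquesne and J.-F. Le Gall. \emph{Random trees, L\'evy processes and spatial branching processes}. Ast\'erisque 281 (2002).

\bibitem{dlg05} T. Duquesne and J.-F. Le Gall. Probabilistic and fractal aspects of L\'evy trees. \emph{Probab. Theory Related Fields} 131 (2005), 553--603.

\bibitem{dw07} T. Duquesne and M. Winkel. Growth of L\'evy trees. \emph{Probab. Theory Related Fields} 139 (2007), 313--371.

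\bibitem{dw19} T. Duquesne and M. Winkel. Hereditary tree growth and L\'evy forests. \emph{Stochastic Process. Appl.} 129 (2019); arXiv:1211.2179.

\bibitem{ffk} D. Fekete, J. Fontbona and A. E. Kyprianou. Skeletal stochastic differential equations for continuous-state branching processes. \emph{J. Appl. Probab.} 56 (2019); arXiv:1702.03533.

\bibitem{fh} C. Foucart and O. H\'enard. Decompositions of CSBPs via Poissonian intertwining. arXiv:2503.12103 (2025).

\bibitem{hw} H. He and M. Winkel. Invariance principles for pruning processes of Galton-Watson trees. arXiv:1409.1014 (2014).

\bibitem{k} A. E. Kyprianou. \emph{Fluctuations of L\'evy processes with applications}, second edition. Springer, 2014.

\bibitem{lglj} J.-F. Le Gall and Y. Le Jan. Branching processes in L\'evy processes: the exploration process. \emph{Ann. Probab.} 26 (1998), 213--252.

\bibitem{w} M. Weill. Regenerative real trees. \emph{Ann. Probab.} 35 (2007), 2091--2121.

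\end{thebibliography}

\end{document}
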